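\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}

\newenvironment{Remark}{\noindent\textbf{Remark}}{}
\newenvironment{Proof}{\noindent\emph{Proof\ }}{\hfill$\square$\\}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathscr O}
\newcommand\Ct{\widetilde C}

\title{Double points and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} \noindent
We find, in every degree, how singular a surface in $\PP^3$ with rational
double points must be for its smooth locus to have nontrivial algebraic
fundamental group. In a larger range the group is shown to be finite, with
an explicit bound on its order.
\end{abstract}
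\maketitle

\section{Introduction}

We work over $\C$, and $S\subset\PP^3$ will always be a surface of degree
$s\ge3$ with at worst rational double points. By a ``cover" of its smooth
locus $U$ we mean a connected unramified cover of finite degree. The Lefschetz
theorem says that $S$ is simply connected, but $U$ need not be: the smooth
locus of a Kummer quartic has covers of arbitrarily large degree. We determine
how many singularities it takes for the Lefschetz theorem to fail for $U$.

Each singular point $p$ is of the form $\C^2/G_p$ with $G_p\subset SL_2(\C)$
finite. Write $\mu_p$ for its Milnor number, and set
$$
\delta(S)=\sum_p\Big(\mu_p+1-\frac1{|G_p|}\Big),\qquad
m(s)=\begin{cases}s(s-2)& s\text{ even},\\ (s-1)^2& s\text{ odd}.\end{cases}
$$
A node contributes $\frac32$ to $\delta(S)$, and in general
$\delta(S)\le\frac32\sum\mu_p$.

\begin{Theorem} \label{1}
If $\sum\mu_p<m(s)$, or more generally if $\delta(S)<\frac32m(s)$, then the
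algebraic fundamental group of $U$ is trivial.

This is sharp for every $s\ge3$: there is a surface of degree $s$, singular
only at $m(s)$ nodes, whose smooth locus has a double cover.
\end{Theorem}

Beyond this threshold the size of the group is controlled by the following
inequality, which is also the main step in the proof.

\begin{Theorem} \label{2}
If $U$ has a cover of degree $N$ then
$$
\delta(S)\ \ge\ 2s(s-1)\Big(1-\frac1N\Big).
$$
So if $\delta(S)<2s(s-1)$ the algebraic fundamental group of $U$ is finite,
of order at most
$$
\frac{2s(s-1)}{2s(s-1)-\delta(S)}\,.
$$
\end{Theorem}

(For a surface with $\nu$ nodes and no other singularities, the finiteness
condition reads $\nu<\frac43s(s-1)$. By Kummer theory the two theorems also
bound the torsion in the divisor class group of $S$.)

The problem is well understood when $S$ is not of general type. For cubics
$\pi_1(U)$ is finite \cite{MZ}. For quartics it is finite unless
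$\delta(S)=24$, when $S$ is a quotient of an abelian surface
\cite{KZ}, \cite{Cam}. Since $24=2\cdot4\cdot3$, Theorem \ref{2} carries this
finiteness criterion over to all degrees, for the algebraic fundamental group.
For $s\ge5$ the sharp results we know of concern abelian covers of surfaces of
low degree. Double covers of nodal surfaces correspond to the even sets of
nodes of Beauville \cite{Be} and Catanese \cite{Cat}, and the number $m(s)$ is
due to Endra\ss\ \cite{En}, who showed that it is the smallest size of a
nonempty (strictly) even set for $s\le8$ and $s=10$. Barth and Rams \cite{BR}
treat cyclic triple covers of cuspidal surfaces for $s\le6$. Our theorems put
no restriction on the degree, the group, or the types of the double points.

Abelian covers can be studied one torsion line bundle at a time, but this says
nothing about a cover whose group is simple and nonabelian, for instance. We
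use instead the multiplication of functions on the cover. As in \cite{Be} and
\cite{KZ}, Noether's formula shows that a cover of a surface with few
singularities has many sections. Following Castelnuovo, we bound these by
cutting down to a curve, and then to the generic fibre of a pencil on it.
There the problem becomes one about products of subspaces in a field extension,
to which we apply the form of Kneser's addition theorem proved by Hou, Leung and
Xiang \cite{HLX}. Addition theorems for fields have been used before to constrain
the scrollar invariants of a curve, by Vemulapalli \cite{Ve}. What makes them
effective here is that plane curves attain the resulting bound exactly, so
a \emph{connected} cover must have definitely fewer sections than
$N$ disjoint copies of the curve.

The argument sees only finite covers. We do not prove the corresponding
statements for the topological fundamental group; this is discussed in the
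last section.

\section{Preliminaries}

Fix a cover of $U$ of degree $N$. It is algebraic, by Riemann's existence
theorem, and we let $f:\,Z\to S$ be the normalisation of $S$ in its function
field. Near a point above $p$, the map $f$ is $\C^2/H\to\C^2/G_p$ for some
subgroup $H\subset G_p$. So $Z$ also has at worst rational double points,
$\delta(Z)\ge0$ is defined as before, and $\omega_Z=f^*\omega_S=\OO_Z(s-4)$.

Let $C\subset U$ be a general plane section, and $\Ct=f^{-1}(C)$. This is
\'etale over $C$, and is connected because it is an ample divisor on a normal
projective surface. Both curves have canonical bundle $\OO(s-3)$.

Project $C$ from a point of its plane which lies neither on $C$ nor on any
bitangent or inflectional tangent. This gives $\phi:\,C\to\PP^1$ of degree $s$,
with at most one ramification point in each fibre, and that point simple. Take
affine coordinates $x,y$ on the plane in which $\phi(x,y)=x$, and consider the
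fields
$$
K=\C(x)\ \subset\ L=\C(C)=K(y)\ \subset\ M=\C(\Ct).
$$
Here $[L:K]=s$ and $[M:L]=N$. Dimensions of subspaces of $M$ are always
taken over $K$, and $AB$ denotes the span of the products of elements of
$A$ and $B$.

\begin{Lemma} \label{fields}
There is no field strictly between $K$ and $L$. If $E$ is any field with
$K\subsetneq E\subset M$, then $y$ has degree less than $s$ over $E$.
\end{Lemma}

\begin{Proof}
The monodromy group of $\phi$ is transitive and generated by transpositions.
It is therefore the full symmetric group, which gives the first statement.

The field $E$ corresponds to a smooth curve $B\to\PP^1$ of degree at least two,
which must ramify at some point $b\in B$. Since $s\ge3$, there is a point
$c\in C$ with the same image in $\PP^1$ at which $\phi$ is unramified.
Suppose that $y$ has degree $s$ over $E$. Then $E\otimes_KL$ is a field, so
$B\times_{\PP^1}C$ is irreducible and $\Ct$ maps onto it. A point of $\Ct$
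above $(b,c)$ is ramified over $\PP^1$ because it lies above $b$, but
unramified because $\Ct\to C$ is \'etale. This is a contradiction.
\end{Proof}

Regard sections of $\OO_{\Ct}(j)$ as rational functions, by dividing by the
$j$th power of the equation of the line at infinity, and let
$$
F_j\subset M\quad\text{be the $K$-span of }H^0(\OO_{\Ct}(j)).
$$
This is an increasing filtration, with $F_0=K$, $y\in F_1$ and
$F_iF_j\subset F_{i+j}$. The trace from $M$ to $L$ takes $H^0(\OO_{\Ct}(j))$
onto $H^0(\OO_C(j))$, which consists of the polynomials in $x,y$ of degree at
most $j$. Therefore, for $0\le j\le s-1$,
\begin{equation} \label{P}
F_j\cap L=P_j:=\langle1,y,\ldots,y^j\rangle,\qquad\dim P_j=j+1.
\end{equation}

The pushforward of $\OO_{\Ct}$ to $\PP^1$ is a sum of line bundles $\OO(-e)$,
and $F_j$ is the generic fibre of the sum of those with $e\le j$. So
\begin{equation} \label{dim}
\dim F_j=h^0(\OO_{\Ct}(j))-h^0(\OO_{\Ct}(j-1)).
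\end{equation}
For $0\le j\le s-2$ we will write $j'=s-2-j$. Subtracting the Riemann--Roch
formulae for $\OO_{\Ct}(j)$ and $\OO_{\Ct}(j-1)$, and using Serre duality, gives
\begin{equation} \label{dual}
\dim F_j+\dim F_{j'}=Ns.
\end{equation}
In particular $\dim F_{s-2}=Ns-1$. We compare $\Ct$ with $N$ disjoint copies
of $C$ by means of the integers
$$
u_j=N(j+1)-\dim F_j,\qquad0\le j\le s-2,
$$
in terms of which (\ref{dual}) says that $u_j+u_{j'}=0$. They are tied to the
singularities of $S$ as follows.

\begin{Prop} \label{chi}
$\displaystyle\ N\delta(S)-\delta(Z)\ \ge\ 12\sum_{j=0}^{s-2}(s-1-j)\,u_j.$
\end{Prop}

\begin{Proof}
For a projective surface $Y$ with rational double points, let
$e_{\mathrm{orb}}(Y)$ be the Euler number in which a point $\C^2/G$ counts as
$1/|G|$. The minimal resolution of $Y$ has the same $\chi(\OO)$ and the same
square of the canonical class, and replaces each singular point by a tree of
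rational curves of Euler number $\mu_p+1$. So Noether's formula reads
$$
12\chi(\OO_Y)=c_1(\omega_Y)^2+e_{\mathrm{orb}}(Y)+\delta(Y).
$$
The first two terms on the right are multiplied by $N$ on passing from $S$
to $Z$. (For the second, note that the local degrees $|G_p|/|H|$ at the points
above $p$ add up to $N$.) So are the intersection numbers appearing in the
Riemann--Roch formula for $\OO(s-2)$. Thus
\begin{align*}
\tfrac1{12}\big(N\delta(S)-\delta(Z)\big)&=N\chi(\OO_S)-\chi(\OO_Z)\\
&=N\chi(\OO_S(s-2))-\chi(\OO_Z(s-2)).
\end{align*}
On $S$ we have
$$
\chi(\OO_S(s-2))=\binom{s+1}3=\sum_{j=0}^{s-2}(s-1-j)(j+1).
$$
On $Z$, Serre duality gives $h^2(\OO_Z(s-2))=h^0(\OO_Z(-2))=0$. Using the
sequences $0\to\OO_Z(i-1)\to\OO_Z(i)\to\OO_{\Ct}(i)\to0$ and then (\ref{dim}),
we find that
\begin{align*}
\chi(\OO_Z(s-2))\le h^0(\OO_Z(s-2))&\le\sum_{i=0}^{s-2}h^0(\OO_{\Ct}(i))\\
&=\sum_{j=0}^{s-2}(s-1-j)\dim F_j.
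\end{align*}
Subtracting gives the result.
\end{Proof}

\section{Large covers}

Here we prove Theorem \ref{2}, for which we need lower bounds on the $u_j$.
The \emph{stabiliser} of a nonzero subspace $W\subset M$ is
$\{e\in M:\,eW\subset W\}$. It is a finite dimensional $K$-subalgebra of $M$,
and so a field.

\begin{Theorem} \emph{\cite{HLX}} \label{kneser}
Let $K\subset M$ be a finite separable field extension, let $A,B\subset M$ be
nonzero $K$-subspaces, and let $E$ be the stabiliser of $AB$. Then
$$
\dim AB\ \ge\ \dim A+\dim B-\dim E.
$$
\end{Theorem}

Our extension has many intermediate fields, including one for each cover lying
between $C$ and $\Ct$. But none of them, apart from $K$, stabilises the products
that we need.

\begin{Lemma} \label{triple}
If $a,b,c\ge0$ and $a+b+c=s-2$, then $u_a+u_b+u_c\ge N-1$.
\end{Lemma}

\begin{Proof}
Let $W=F_aF_bF_c$, so that $P_{s-2}\subset W\subset F_{s-2}$, and let $E$ be
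its stabiliser. Suppose that $E\ne K$. By Lemma \ref{fields}, $y^{s-1}$ is then
an $E$-linear combination of $1,y,\ldots,y^{s-2}$, so
$$
y^{s-1}\in EP_{s-2}\subset W\subset F_{s-2}.
$$
This contradicts (\ref{P}). Hence $E=K$, and the stabiliser of $F_aF_b$, which
is contained in $E$, is $K$ too. Applying Theorem \ref{kneser} twice,
$$
\dim F_a+\dim F_b+\dim F_c-2\ \le\ \dim W\ \le\ \dim F_{s-2}=Ns-1.
$$
Therefore $u_a+u_b+u_c\ge N(s+1)-(Ns+1)=N-1$.
\end{Proof}

There are $s(s-1)/2$ such triples $(a,b,c)$, and a given $j$ occurs in a given
position in $s-1-j$ of them. These are precisely the weights in Proposition
\ref{chi}. So adding up all of the inequalities gives
$$
3\sum_{j=0}^{s-2}(s-1-j)\,u_j\ \ge\ (N-1)\frac{s(s-1)}2\,,
$$
and we conclude that
\begin{equation} \label{main}
N\delta(S)-\delta(Z)\ \ge\ 2(N-1)s(s-1).
\end{equation}
As $\delta(Z)\ge0$, this is the inequality of Theorem \ref{2}. If
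$\delta(S)<2s(s-1)$ it bounds the order of every finite quotient of $\pi_1(U)$
by the stated amount, and so bounds the order of the profinite completion. \\

\begin{Remark}
If $S$ has only nodes then a Galois cover of odd degree is \'etale over all of
$S$, so the left hand side of (\ref{main}) vanishes and $N=1$. For a nodal
surface with fewer than $s(s-1)$ nodes, Theorem \ref{2} gives $N<4$, so the
algebraic fundamental group of $U$ is either trivial or $\Z/2$.
\end{Remark}

\section{Small covers}

Next we prove the bound in Theorem \ref{1}. So suppose that $N>1$; we must show
that $\delta(S)\ge\frac32m(s)$. Passing to the Galois closure, we may take the
cover to be Galois. If $N\ge4$ then Theorem \ref{2} already gives
$$
\delta(S)\ \ge\ \tfrac32s(s-1)\ >\ \tfrac32m(s).
$$

This leaves the cyclic covers with $N=2$ or $3$. For these the pushforward of
$\OO_{\Ct}$ to $C$ is $\bigoplus_{r\in\Z/N}\eta^r$, for a line bundle $\eta$
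of order $N$. Correspondingly there are eigenspace decompositions
$$
M=\bigoplus_rM^r,\qquad F_j=\bigoplus_rF_j^r,
$$
in which each $M^r$ is a one dimensional $L$-vector space, $M^0=L$ and
$F_j^0=P_j$. Put $d_j^r=\dim F_j^r$, so that
$u_j=\sum_{r\ne0}(j+1-d_j^r)$. The arguments for (\ref{dim}) and (\ref{dual}),
applied to $\eta^r$, give
\begin{equation} \label{eigen}
d_j^r=h^0(\eta^r(j))-h^0(\eta^r(j-1)),\qquad d_j^r+d_{j'}^{-r}=s.
\end{equation}

The stabiliser of a nonzero subspace of $M^r$ lies in $L$. By Lemma
\ref{fields} it is $K$ unless the subspace is the whole of $M^r$. So for nonzero
$A\subset M^r$ and $B\subset M^t$, Theorem \ref{kneser} becomes
\begin{equation} \label{cd}
\dim AB\ \ge\ \min\,(s,\ \dim A+\dim B-1).
\end{equation}
We will gain a little on this by excluding the case of equality. As in the
analogue of Vosper's theorem for fields \cite{BSZ}, the way to do so is to find
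a geometric progression.

\begin{Lemma} \label{low}
If $r\ne0$ and $0\le Nj\le s-3$, then $d_j^r\le j$.
\end{Lemma}

\begin{Proof}
Suppose that $A=F_j^r$ has dimension at least $j+1$, and let
$A'=A+yA\subset F^r_{j+1}$. The product of $A'$ with $N-1$ copies of $A$ lies
in $P_{Nj+1}$, which has dimension $Nj+2<s$. So by repeated use of (\ref{cd}),
$$
(N-1)j+\dim A'\ \le\ Nj+2.
$$
That is, $\dim A'\le j+2$, and $A$ has codimension at most one in $A'$.

Now impose on $v\in A$ the conditions $yv\in A,\ y^2v\in A,\ \ldots,\ y^jv\in A$
in turn. Once $y^{i-1}v\in A$ we know that $y^iv\in A'$, so each of them is at
most one linear condition. Some $v\ne0$ therefore satisfies all $j$ of them.
Multiplying together $N$ of the elements $v,yv,\ldots,y^jv$ shows that
$$
y^iv^N\in P_{Nj}\quad\text{for }0\le i\le Nj.
$$
In particular $v^N$ is a polynomial in $y$ over $K$, of some degree $e\le Nj$.
If $e>0$ then $i=Nj+1-e$ would give an element of $P_{Nj}$ of degree $Nj+1<s$,
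which is impossible. So $v^N\in K$, and $E=K(v)$ has degree at most $N$ over $K$.

But $v\notin L$ and $N$ is prime, so $E(y)=L(v)=M$. Thus $E\ne K$, and $y$ has
degree at least $s$ over $E$, contradicting Lemma \ref{fields}.
\end{Proof}

Let $k$ be the number of values of $j$ to which this applies, so
$k=\lfloor(s-1)/2\rfloor$ if $N=2$, and $k=\lfloor s/3\rfloor$ if $N=3$. For
$j<k$ we have $j<j'$, and have shown that $u_j\ge N-1$.

\begin{Lemma} \label{mid}
If $k\le j<j'$ then $u_j\ge0$.
\end{Lemma}

\begin{Proof}
For $N=2$ there are no such $j$. For $N=3$ the claim is that
$d_j^1+d_j^2\le2j+2$. If both terms are nonzero this follows from (\ref{cd}),
since $F_j^1F_j^2$ lies in $P_{2j}$, of dimension $2j+1<s$.

Otherwise $d_j^{-r}=0$ for some $r\ne0$. As $d_i^{-r}$ is nondecreasing in $i$,
(\ref{eigen}) and Riemann--Roch on $C$ give
$$
(j'-j)\,d_{j'}^{-r}\ \ge\ h^0(\eta^{-r}(j'))\ \ge\ sj'-\frac{s(s-3)}2
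\ =\ \frac s2\,(j'-j+1).
$$
So $d_{j'}^{-r}>s/2$, and $d_j^r<s/2$ by (\ref{eigen}). This is less than
$2j+2$, because $j\ge k\ge(s-2)/3$.
\end{Proof}

Pairing $j$ with $j'$, and using $u_j+u_{j'}=0$ and the two lemmas, we get
\begin{align*}
\sum_{j=0}^{s-2}(s-1-j)\,u_j=\sum_{j<j'}(j'-j)\,u_j
&\ge(N-1)\sum_{j=0}^{k-1}(s-2-2j)\\
&=(N-1)\,k(s-1-k).
\end{align*}
We substitute this into Proposition \ref{chi}. \\

\noindent $\bullet$ For $N=2$ the result is $\delta(S)\ge6k(s-1-k)$, which is
exactly $\frac32m(s)$. \\

\noindent $\bullet$ For $N=3$ it is $\delta(S)\ge8k(s-1-k)$. When $s=3,\,4$ this
is $8,\,16$, while $\frac32m(s)$ is $6,\,12$. When $s\ge5$ we use
$(s-2)/3\le k\le(s-1)/2$ to see that
$$
8k(s-1-k)\ \ge\ \tfrac89(s-2)(2s-1)\ \ge\ \tfrac32(s-1)^2\ \ge\ \tfrac32m(s),
$$
the middle inequality being equivalent to $(5s-1)(s-5)\ge0$. \\

This proves the first part of Theorem \ref{1}.

\section{Examples, and infinite covers}

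The surfaces which show that Theorem \ref{1} is sharp are classical symmetric
determinants; see \cite{Cat}, \cite{En}. Take $(n_i)=(2,s-2)$ for $s$ even, and
$(n_i)=(1,1,s-2)$ for $s$ odd. Let $A$ be a general symmetric matrix of forms
on $\PP^3$ whose $(i,j)$th entry has degree $(n_i+n_j)/2$. This is a general
section of a globally generated bundle, so it is transverse to the strata of
symmetric matrices of corank $1,\,2,\,3$, which have codimension $1,\,3,\,6$.
Therefore $S=\{\det A=0\}$, which has degree $s$, is smooth apart from a node at
each point of corank two. By \cite{HT} there are $4(c_1c_2-c_3)$ such points,
where the $c_i$ are the elementary symmetric functions of the $n_i/2$. In both
cases this number is $m(s)$.

Since each $n_i\equiv s$ mod $2$, we can define a sheaf $\mathcal F$ on $S$ by
$$
0\to\bigoplus_i\OO_{\PP^3}\Big(\!-\frac{s+n_i}2\Big)\stackrel{A\,}{\longrightarrow}
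\bigoplus_i\OO_{\PP^3}\Big(\!-\frac{s-n_i}2\Big)\to\mathcal F\to0.
$$
It is a line bundle on $U$, and there the adjugate of $A$ gives an isomorphism
$\mathcal F^{\otimes2}\cong\OO_U$. The resolution shows that $\mathcal F$ has
depth two, so if it were trivial on $U$ it would be trivial on $S$. But it needs
two generators at each node. So $\mathcal F|_U$ has order two, and defines the
double cover that completes the proof of Theorem \ref{1}. \\

The Kummer quartic has $\delta(S)=24=2s(s-1)$, so the strict inequality in
Theorem \ref{2} is needed for finiteness. Nor can the coefficient $2$ in the
bound on $\delta(S)$ be raised by taking $s$ large. Consider the surface
$$
x_3^s=x_0x_1\,g(x_0,x_1,x_2),
$$
with $g$ general of degree $s-2$. Its singularities are $A_{s-1}$ points over
the $2s-3$ nodes of the plane curve $x_0x_1g=0$. The divisor of $x_0/x_1$ on $S$
is $s$ times a difference of two lines, so an $s$th root of this function
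is unramified over $U$. It gives a cover of degree $N=s$, since orders of
vanishing along $x_0=0$ and $g=0$ show that $x_0/x_1$ and $x_0x_1g/x_2^s$
generate a subgroup $(\Z/s)^2$ of $\C(\PP^2)^*$ modulo $s$th powers. Here
$$
\delta(S)=(2s-3)\Big(s-\frac1s\Big),\qquad2s(s-1)\Big(1-\frac1N\Big)=2(s-1)^2.
$$
These agree for $s=3$, and their ratio tends to $1$ as $s\to\infty$. We do not
know, for $s\ge5$, the least value of $\delta(S)$ at which the group can
actually be infinite. \\

It remains to say what we have proved about the topological fundamental group.
This is finitely generated, and finitely generated linear groups are residually
finite by Malcev's theorem. So every finite dimensional linear representation of
$\pi_1(U)$, over any field, is trivial if $\delta(S)<\frac32m(s)$, and has finite
image if $\delta(S)<2s(s-1)$. What we have not excluded is that $\pi_1(U)$ is
infinite, with a subgroup of finite index that has no nontrivial finite
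quotients. One could try to repeat the argument with $L^2$ sections on the
universal cover, and their von Neumann dimensions. But Lemma \ref{triple} depends
on the presence of the functions $1,y,\ldots,y^{s-2}$, which are not square
integrable on an infinite cover, and we know of no substitute for Theorem
\ref{kneser} in that setting.

\begin{thebibliography}{HLX}

\bibitem[BSZ]{BSZ} C. Bachoc, O. Serra and G. Z\'emor.
\emph{An analogue of Vosper's theorem for extension fields.}
Math. Proc. Cambridge Philos. Soc. \textbf{163}, 423--452 (2017).

\bibitem[BR]{BR} W. Barth and S. Rams.
\emph{Equations of low-degree projective surfaces with three-divisible sets of
cusps.} Math. Z. \textbf{249}, 283--295 (2005).

\bibitem[Be]{Be} A. Beauville.
\emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$
$(\mu(5)=31)$.} Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, 207--215.
Sijthoff \& Noordhoff, 1980.

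\bibitem[Cam]{Cam} F. Campana.
\emph{Orbifoldes \`a premi\`ere classe de Chern nulle.}
The Fano Conference, 339--351. Univ. Torino, 2004.

\bibitem[Cat]{Cat} F. Catanese.
\emph{Babbage's conjecture, contact of surfaces, symmetric determinantal
varieties and applications.} Invent. Math. \textbf{63}, 433--465 (1981).

\bibitem[En]{En} S. Endra\ss.
\emph{Minimal even sets of nodes.}
J. Reine Angew. Math. \textbf{503}, 87--108 (1998).

\bibitem[HT]{HT} J. Harris and L. Tu.
\emph{On symmetric and skew-symmetric determinantal varieties.}
Topology \textbf{23}, 71--84 (1984).

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung and Q. Xiang.
\emph{A generalization of an addition theorem of Kneser.}
J. Number Theory \textbf{97}, 1--9 (2002).

\bibitem[KZ]{KZ} J. Keum and D.-Q. Zhang.
\emph{Fundamental groups of open K3 surfaces, Enriques surfaces and Fano
3-folds.} J. Pure Appl. Algebra \textbf{170}, 67--91 (2002).

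\bibitem[MZ]{MZ} M. Miyanishi and D.-Q. Zhang.
\emph{Gorenstein log del Pezzo surfaces, II.}
J. Algebra \textbf{156}, 183--193 (1993).

\bibitem[Ve]{Ve} S. Vemulapalli.
\emph{Bounds on successive minima of orders in number fields and scrollar
invariants of curves.} Preprint (2022).

\end{thebibliography}
\end{document}
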